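# Exact miscibility criterion for the tunneling of a Bose-Fermi mixture in a 1D double well potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons and $M$ spinful fermions with repulsive contact interactions in one dimension, released from a common orbital. Without the two-mode approximation, and at any interaction strength, we prove that the pair probability densities of the two species coincide in time if and only if the masses are equal, $g_B=g_F$, and either $N=M$ or $g_{BF}=g_B$. The proof rests on a $t^{5/2}$ term in the short-time evolution that mean-field theory misses. For weak interactions in a double well, we show that the boson-fermion repulsion holds the species together: up to a detuning term, their probabilities differ by $O((N+M)^{-1/2})$ at all times. A few fermions then share the collapse and revival of the bosons, and the revival becomes complete as $N$ grows. For two bosons and two fermions we obtain the weak-coupling dynamics in closed form.

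## I. INTRODUCTION

Ultracold atoms in a double well give direct access to the competition between tunneling and interaction, from bosonic Josephson junctions [1] to a single pair of fermions [2]. For one bosonic species, the two-mode model predicts collapses and revivals of the population imbalance [3,4], and it has been justified rigorously for the ground state [5].

Less is known for mixtures. Their few-body tunneling has been studied numerically [6], and closed revival formulas exist for special couplings [7]. Measure synchronization, in which two species explore the same region of phase space over long times, has been found in numerical studies of the two-mode model [8,9].

Nisperuza, Rubio and Avella [10] considered two $^{170}$Yb bosons and two $^{171}$Yb fermions that start in the right well. They called the mixture miscible when the probability densities of the two species overlap in time. From two-mode calculations they reported miscibility for $U_{BB}\ge U_{BF}$, immiscibility otherwise, and an apparent destruction of the bosonic revivals. Later work explored further couplings [11] and an electric field [12]. To our knowledge, no necessary and sufficient condition for the overlap has been given.

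In this work we find that condition for the full Schrödinger equation, with arbitrary particle numbers, masses and couplings (Theorem 1). It differs from the condition of Ref. [10]. For weak interactions we also bound the mismatch at all times (Theorem 2), determine the revivals (Theorem 3), and solve the four-particle case (Theorem 4).

Several ideas we use are known. Cusps and zero-range interactions produce fractional powers of time [13,14]. An exchange interaction opens a gap that protects a collective spin [15,16]. Degenerate perturbation theory gives quantities that are almost conserved for all times [17].

The model is introduced in Sec. II, the results are stated and proved in Sec. III, and Sec. IV contains our conclusions.

## II. PHYSICAL MODEL

Let $N,M\ge2$, $n=N+M$ and $\hbar=1$. The Hamiltonian, defined as a quadratic form on $H^1(\mathbb R^n)$, is

$$H=\sum_{i=1}^n\Big[-\frac{\partial_i^2}{2m_i}+V(x_i)\Big]+\sum_{i<j}g_{ij}\,\delta(x_i-x_j).\tag{1}$$

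The masses are $m_B$ and $m_F$. The coupling $g_{ij}\ge0$ equals $g_B$, $g_F$ or $g_{BF}$ for a boson-boson, fermion-fermion or boson-fermion pair. The trap $V$ is smooth, and it is bounded together with all its derivatives.

All particles start in the same real, normalized Schwartz orbital $\varphi$:

$$\Psi_0=\varphi(x_1)\cdots\varphi(x_n),\qquad \Psi(t)=e^{-iHt}\Psi_0 .$$

The fermions occupy $M$ internal states in a spin singlet ($M=2$ for $^{171}$Yb). Since $H$ does not act on spin, the spin factor is constant and we omit it. The spatial function $\Psi(t)$ is symmetric within each species.

For an even double well, let $\psi_0$ and $\psi_1$ be the two lowest one-particle states, with $\psi_0(0)>0$ and $\psi_1'(0)>0$. The right-well orbital is $\varphi=(\psi_0+\psi_1)/\sqrt2$.

For $k\le\min(N,M)$ and a function $\mathcal F$ of $k$ positions, $\langle\mathcal F\rangle_B$ and $\langle\mathcal F\rangle_F$ are its expectations on $k$ bosons and on $k$ fermions. We call $f$ a *step* if it is smooth, rises monotonically from 0 to 1 over a bounded interval, and $(\varphi^2)'>0$ on the support of $f'$. For the right-well orbital $(\varphi^2)'(0)>0$, so every sufficiently sharp smoothing of the indicator of $x>0$ is a step. The probability that $k$ given particles of one species lie on the right is

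$$P_k^{B,F}(t)=\langle f(x_1)\cdots f(x_k)\rangle_{B,F}.$$

Thus $P_2$ corresponds to the quantity $P_{RR}$ of Ref. [10].

## III. BOSE-FERMI PROBABILITIES

### A. Exact miscibility criterion

**Theorem 1.** *Consider the condition*

$$m_B=m_F,\qquad g_B=g_F,\qquad (N-M)(g_B-g_{BF})=0.\tag{2}$$

*(a) If (2) holds, the $k$-particle densities of the two species coincide for all $t$ and all $k\le\min(N,M)$.*

*(b) If $g_B>0$ and the two-particle densities coincide on some interval $[0,T]$ with $T>0$, then (2) holds.*

*(c) If $m_B=m_F$ and $P_k^B=P_k^F$ on some such interval, for a single $k$ and a single step $f$, then (2) holds.*

Part (a) is a symmetry statement. The converses follow from the next expansion, proved in Sec. III B. We write $O(t^{s-})$ for a quantity that is $O(t^{s'})$ for every $s'<s$.

**Proposition 1.** *On $\mathbb R^n$ let $K=-\frac12\nabla^2$, $H_0=K+\mathcal V$ and $H=H_0+\sum_a\kappa_a\delta(r_a)$. Here $r_a=\nu_a\cdot y$, and $\Sigma_a=\{r_a=0\}$ are finitely many distinct hyperplanes with unit normals $\nu_a$. Let $\mathcal V$ and $\mathcal F$ be real, smooth and bounded with all derivatives, and let $\Psi_0$ be real and Schwartz. Put*

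$$b_a=\frac12\int_{\Sigma_a}\partial_{\nu_a}\big(\Psi_0^2\,\partial_{\nu_a}\mathcal F\big),\qquad c_a=\int_{\Sigma_a}\Psi_0^2\,\partial_{\nu_a}^2\mathcal F .$$

*As $t\downarrow0$, the expectations of $\mathcal F$ under $H$ and under $H_0$ satisfy*

$$\langle\mathcal F\rangle_t-\langle\mathcal F\rangle^0_t=\sum_a\Big[\kappa_ab_a\,t^2+\frac{4\kappa_a^2}{5\sqrt\pi}\Big(c_a-\frac23b_a\Big)t^{5/2}\Big]+O(t^{8/3-}).\tag{3}$$

The substitution $y_i=\sqrt{m_i}\,x_i$ brings (1) to this form, with $\kappa_{ij}=g_{ij}\sqrt{m_im_j/(m_i+m_j)}$. For a pair with equal masses $m$, we have $\partial_\nu=(\partial_i-\partial_j)/\sqrt{2m}$, and $\partial_\nu\Psi_0=0$ on the hyperplane. Hence $c_a=2b_a$, and the pair contributes to (3) the amount

$$\frac{C_{ij}}{m}\Big(g_{ij}t^2+\frac8{15}\sqrt{\frac{2m}{\pi}}\,g_{ij}^2t^{5/2}\Big),\qquad C_{ij}=\frac14\int\delta(x_i-x_j)\,\Psi_0^2\,(\partial_i-\partial_j)^2\mathcal F\,dx.\tag{4}$$

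*Proof of Theorem 1.* (a) If $N=M$, exchanging all bosons with all fermions commutes with $H$ and fixes $\Psi_0$. If all three couplings are equal, every permutation does so.

(c) Take $\mathcal F=f(x_1)\cdots f(x_k)$ and $\bar f=\int f\varphi^2>0$. A pair containing no observed particle has $C_{ij}=0$. A pair containing one has $C_{ij}=-\beta$, and a pair containing two has $C_{ij}=-\beta'$. Integration by parts gives

$$\beta=\frac{\bar f^{\,k-1}}4\int f'(\varphi^4)'>0,\qquad \beta'=\frac{\bar f^{\,k-2}}2\int\big[2f'^2\varphi^4+ff'(\varphi^4)'\big]>0 .$$

Put $\alpha_N=\binom k2\beta'+k(N-k)\beta>0$, so that $\alpha_N-\alpha_M=k(N-M)\beta$. The noninteracting expectations of the two species agree, and (4) yields

$$P_k^B-P_k^F=-\frac1m\Big(X_1t^2+\frac8{15}\sqrt{\frac{2m}\pi}\,X_2t^{5/2}\Big)+O(t^{8/3-}),\tag{5}$$

$$X_j=\alpha_N\big(g_B^j-g_{BF}^j\big)-\alpha_M\big(g_F^j-g_{BF}^j\big).$$

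Therefore $X_1=X_2=0$. If $g_B=g_{BF}$, then $X_1=0$ gives $g_F=g_{BF}$. Otherwise we divide the second equation by the first and find $g_B+g_{BF}=g_F+g_{BF}$. Then $g_B=g_F$, so $\alpha_N=\alpha_M$ and $N=M$.

(b) Take $\mathcal F=\ell^2h((x_1-x_2)/\ell)$, with $h$ smooth and compactly supported and $h''(0)=1$. Apply it to two bosons and to two fermions. For each $\ell$, the coefficients of $t^2$ and $t^{5/2}$ must agree. Now let $\ell\to0$.

The noninteracting expectation is smooth in $t$, and its $t^2$ coefficient is $O(\|\mathcal F\|_\infty)\to0$. For every pair other than the observed one, $b_a$ and $c_a$ tend to zero by dominated convergence. Indeed, the first two derivatives of $\mathcal F$ stay bounded, while their support shrinks to a null subset of $\Sigma_a$. The observed pair has $C_{12}=\int\varphi^4$ for every $\ell$. By (4),

$$\frac{g_B}{m_B}=\frac{g_F}{m_F},\qquad \frac{g_B^2}{\sqrt{m_B}}=\frac{g_F^2}{\sqrt{m_F}} .$$

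Since $g_B>0$, the masses are equal. A step exists for every $\varphi$, so (c) with $k=1$ completes the proof. ∎

For $k=1$, the condition $X_1=0$ reads $(N-1)(g_B-g_{BF})=(M-1)(g_F-g_{BF})$. On this whole plane of couplings the two Hartree equations have a common solution, so mean-field theory predicts perfect overlap. The $t^{5/2}$ term removes the overlap except where (2) holds.

### B. Short-time expansion

We now prove Proposition 1. Let $\|\cdot\|_\sigma$ be the norm of $H^\sigma(\mathbb R^n)$ and $\|\cdot\|$ the $L^2$ norm. The restriction $\gamma_a$ to $\Sigma_a$ is bounded from $H^\sigma$ to $L^2(\Sigma_a)$ for $\sigma>1/2$. The interaction is $W=\sum_a\kappa_a\gamma_a^*\gamma_a$. Put

$$\Phi=e^{-iH_0t}\Psi_0,\qquad \chi=\Psi-\Phi,\qquad q_a=\gamma_a\Psi_0,\qquad \tilde q_a(t)=\gamma_a\Psi(t)-q_a .$$

The function $\Phi$ is smooth in $t$ with values in every $H^\sigma$.

*Step 1: regularity.* The form domain of $H$ is $H^1$. By interpolation and duality, the scale of spaces generated by $(H+C)^{\sigma/2}$, with $C$ large, coincides with $H^\sigma$ for $|\sigma|\le1$.

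For $1<\sigma<3/2$, $W$ maps $H^1$ into $H^{\sigma-2}$. Thus, for $\psi\in H^1$, we have $(H+C)\psi\in H^{\sigma-2}$ if and only if $\psi\in H^\sigma$. The two scales therefore coincide for $0\le\sigma<3/2$.

In this range $\|\Psi(t)\|_\sigma$ is bounded. The spectral theorem and $|e^{-i\lambda t}-1|\le2|\lambda t|^\theta$, for $0\le\theta\le1$, give $\|\Psi(t)-\Psi_0\|_\sigma=O(t^{3/4-\sigma/2-})$. In particular,

$$\|\chi\|=O(t^{3/4-}),\qquad \|\tilde q_a\|=O(t^{1/2-}).\tag{6}$$

*Step 2: the scattered wave.* The solution of $i\partial_tG=-\frac12G''+\delta(r)$ with $G_0=0$ is

$$G_t(r)=-i\int_0^t\frac{e^{ir^2/2\tau}}{\sqrt{2\pi i\tau}}\,d\tau=\sqrt t\,G_1(r/\sqrt t),\qquad \hat G_t(p)=\frac{2(e^{-ip^2t/2}-1)}{p^2}.$$

It is even in $r$. Substituting $v=|r|/\sqrt\tau$ and integrating by parts gives $|G_1|\le C(1+|r|)^{-2}$ and $|G_1'|\le C(1+|r|)^{-1}$. Hence $\|G_t\|_{L^1}=O(t)$. The Fourier transform gives $\|G_t\|_\sigma=O(t^{3/4-\sigma/2})$ for $0\le\sigma<3/2$. We also have

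$$\operatorname{Re}G_t(0)=-\sqrt{t/\pi},\qquad \int r\,\operatorname{Im}(\bar G_tG_t')\,dr=\frac t2\|G_t'\|^2=\frac{2t^{3/2}}{\sqrt\pi}.\tag{7}$$

The second identity follows from Parseval's formula, because $\hat G_t$ is $ie^{-ip^2t/4}$ times a real function, and from $\int p^{-2}(1-\cos(p^2t/2))\,dp=\sqrt{\pi t}$.

Extend $q_a$ as a constant in the normal direction, and define

$$u_a=\kappa_aG_t(r_a)\,q_a,\qquad w_a=-i\kappa_a\int_0^te^{-iK(t-s)}\gamma_a^*\tilde q_a(s)\,ds .$$

Write $\chi=u+w+e$, with $u=\sum u_a$ and $w=\sum w_a$. Then $e(0)=0$ and

$$i\partial_te=Ke+\mathcal V\chi+\sum_a\kappa_aG_t(r_a)\,Kq_a ,$$

so $\|e\|=O(t^{7/4-})$. The operator $\gamma_ae^{-iK\tau}\gamma_a^*$ has norm $(2\pi|\tau|)^{-1/2}$, and so

$$\|w_a\|^2\le\kappa_a^2\int_0^t\!\!\int_0^t\frac{\|\tilde q_a(s)\|\,\|\tilde q_a(s')\|}{\sqrt{2\pi|s-s'|}}\,ds\,ds'=O(t^{5/2-}).$$

The remainder $z=w+e=\chi-u$ is thus $O(t^{5/4-})$ in $L^2$, and it is bounded in $H^\sigma$ for every $\sigma<3/2$. Interpolation gives

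$$\|z\|_{1/2}+\|\gamma_az\|=O(t^{5/6-}).\tag{8}$$

For $a\ne b$, choose a vector $v$ parallel to $\Sigma_b$ but not to $\Sigma_a$. The one-dimensional Sobolev inequality along $v$ gives

$$\|\gamma_a\psi\|\le C\big(\|\psi\|+\|\partial_v\psi\|\big).\tag{9}$$

The derivative $\partial_v$ commutes with $K$ and does not act on functions of $r_b$. In particular, $\|\gamma_au_b\|=O(t^{3/4})$.

*Step 3: the linear term.* Let $B=-i(\nabla\mathcal F\cdot\nabla+\frac12\nabla^2\mathcal F)$. Since $\mathcal F$ commutes with the potentials,

$$\frac d{dt}\big(\langle\mathcal F\rangle_t-\langle\mathcal F\rangle_t^0\big)=2\operatorname{Re}\langle B\Phi,\chi\rangle+\langle\chi,B\chi\rangle.\tag{10}$$

Duhamel's formula with respect to $H_0$, together with the smoothness of $\Phi$, gives

$$\langle B\Phi,\chi\rangle=-i\sum_a\kappa_a\int_0^t\langle\gamma_aB\Psi_0,\gamma_a\Psi(s)\rangle\,ds+O(t^2).$$

By (8) and (9), $\gamma_a\Psi(s)=[1+\kappa_aG_s(0)]q_a+O(s^{3/4})$ in $L^2(\Sigma_a)$. Moreover,

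$$\langle\gamma_aB\Psi_0,q_a\rangle=\frac i2\int_{\Sigma_a}\nabla\cdot(\Psi_0^2\nabla\mathcal F)=ib_a,$$

because the tangential divergence integrates to zero. Using (7), we obtain

$$2\operatorname{Re}\langle B\Phi,\chi\rangle=\sum_a\Big[2\kappa_ab_at-\frac{4}{3\sqrt\pi}\kappa_a^2b_at^{3/2}\Big]+O(t^{7/4}).\tag{11}$$

*Step 4: the quadratic term.* We have

$$\langle\chi,B\chi\rangle=\langle u,Bu\rangle+2\operatorname{Re}\langle w+e,Bu\rangle+\langle z,Bz\rangle,\qquad \|Bu_a\|=O(t^{1/4}).$$

There are five kinds of terms.

(i) By (8), $|\langle z,Bz\rangle|\le C\|z\|_{1/2}^2=O(t^{5/3-})$. Also $\langle e,Bu\rangle=O(t^{2-})$.

(ii) For $a\ne b$, (9) gives $\|\gamma_ae^{iK\tau}Bu_b\|=O(t^{1/4})$ uniformly in $\tau$. The definition of $w_a$ and (6) then give $\langle w_a,Bu_b\rangle=O(t^{7/4-})$.

(iii) Since $w_a$ is even in $r_a$, only the even part of $Bu_a$ enters $\langle w_a,Bu_a\rangle$. Up to $O(t^{3/4})$ in norm, $Bu_a=-i\kappa_a(\partial_{\nu_a}\mathcal F)G_t'q_a$. As $G_t'$ is odd, the even part of this is bounded by $C\min(|r_a|,1)|G_t'q_a|$. Its norm is $O(t^{1/2})$, because $|G_t'|\le C\sqrt t/|r|$. So $\langle w_a,Bu_a\rangle=O(t^{7/4-})$.

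(iv) In $\langle u_a,Bu_b\rangle$ with $a\ne b$, write $G_t'(r_b)=\partial_{v'}G_t(r_b)$, where $v'$ is parallel to $\Sigma_a$ and $v'\cdot\nu_b=1$. Integrate by parts. The result is the integral of $\bar G_t(r_a)G_t(r_b)$ against a fixed Schwartz function on $\mathbb R^n$. It is therefore $O(\|G_t\|_{L^1}^2)=O(t^2)$.

(v) Since $q_a$ is real,

$$\langle u_a,Bu_a\rangle=\kappa_a^2\int(\partial_{\nu_a}\mathcal F)\,q_a^2\,\operatorname{Im}(\bar G_tG_t').$$

The last factor is odd in $r_a$ and bounded by $Ct^2/|r_a|^3$. The odd part of $\partial_{\nu_a}\mathcal F$ is $r_a\,\partial_{\nu_a}^2\mathcal F|_{\Sigma_a}+O(\min(|r_a|^3,|r_a|))$. By (7), the integral equals $2\kappa_a^2c_at^{3/2}/\sqrt\pi+O(t^2)$.

Inserting (11) and (i)–(v) into (10) and integrating in time gives (3). ∎

### C. Miscibility at all times for weak interactions

When (2) fails, the mismatch can still be small. For the rest of Sec. III we take an even double well, $m_B=1$, and the right-well orbital. Let the two lowest one-particle energies be $E_0$ and $E_0+\Omega$. We assume that the rest of the one-particle spectrum lies strictly above $E_0+n\Omega$.

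The quantities $g_B$, $g_F$, $g_{BF}>0$ and $1/m_F-1$ are fixed multiples of a small parameter $\varepsilon$. Constants in $O(\varepsilon)$ and $O(\varepsilon^2)$ may depend on $n$, $V$ and these multiples, but never on time. Define

$$I=\int\psi_0^2\psi_1^2,\qquad \eta=2I-\frac12\int(\psi_0^4+\psi_1^4),\qquad \zeta=\frac12\int(\psi_1^4-\psi_0^4).$$

The Cauchy-Schwarz inequality gives $\eta\le I$. We assume $\eta>0$. For well-separated wells, $\eta/I\to1$ and $\zeta/I\to0$.

Give each particle a pseudospin $\mathbf s_i$, with $s^z=\frac12$ on $\psi_1$ and $s^z=-\frac12$ on $\psi_0$. Let $\mathbf S$ and $\mathbf T$ be the total pseudospins of the bosons and the fermions, and let $\mathbf L=\mathbf S+\mathbf T$. Up to a constant, the part of the projected $\delta(x_i-x_j)$ that conserves $L_z$ is

$$2I\,\mathbf s_i\cdot\mathbf s_j-2\eta\, s_i^zs_j^z+\zeta(s_i^z+s_j^z).$$

Summing over pairs and dropping constants gives the first-order Hamiltonian

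$$H_1=\Omega_BS_z+\Omega_FT_z+A\,\mathbf S\cdot\mathbf T-\eta\,(g_BS_z^2+g_FT_z^2+2g_{BF}S_zT_z),\tag{12}$$

where

$$A=2Ig_{BF},\qquad \Omega_B=\Omega+\zeta[(N-1)g_B+Mg_{BF}],$$

$$\Omega_F=\Omega+\zeta[(M-1)g_F+Ng_{BF}]+\tfrac12(m_F^{-1}-1)\int(\psi_1'^2-\psi_0'^2).$$

**Lemma 1.** *Let $\xi_\alpha$ be orthonormal joint eigenvectors of $H_1$ and $L_z$, with $H_1\xi_\alpha=\lambda_\alpha\xi_\alpha$. There are real numbers $\tilde\lambda_\alpha=\lambda_\alpha+O(\varepsilon^2)$ such that, up to a global phase,*

$$\sup_t\|\Psi(t)-\Xi(t)\|=O(\varepsilon),\qquad \Xi(t)=\sum_\alpha\langle\xi_\alpha,\Psi_0\rangle\, e^{-i\tilde\lambda_\alpha t}\xi_\alpha .$$

*In particular, $\Psi(t)=e^{-iH_1t}\Psi_0+O(\varepsilon+\varepsilon^2t)$.*

*Proof.* We work with functions symmetric within each species. By the gap assumption, each eigenspace of $L_z$ is a full, isolated eigenspace of $H$ at $\varepsilon=0$. The perturbation is form bounded, so $H$ is an analytic family of type (B) [18, Ch. VII].

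On each such eigenspace, $H_1$ is tridiagonal in the eigenbasis of $T_z$, with nonzero off-diagonal entries. Its eigenvalues there are thus simple, and the degeneracy is lifted at first order. Hence $H$ has eigenvectors $\xi_\alpha+O(\varepsilon)$ with eigenvalues $\lambda_\alpha+O(\varepsilon^2)$, up to a common constant. Since $\Psi_0$ lies in the span of the $\xi_\alpha$, unitarity gives the claim. ∎

Define the detuning and the relative spread of the couplings by

$$\Delta=\Omega_B-\Omega_F,\qquad R=\max\big(|g_B/g_{BF}-1|,\ |g_F/g_{BF}-1|\big).$$

**Theorem 2.** *For every function $0\le\mathcal F\le1$ of $k$ positions,*

$$\sup_t\big|\langle\mathcal F\rangle_B-\langle\mathcal F\rangle_F\big|\le k\Big[\frac{4R+\sqrt{2R}}{\sqrt n}+\frac{8|\Delta|}{An}\Big]+O(\varepsilon).\tag{13}$$

If $g_{BF}$ is the largest coupling, then $R\le1$. For equal masses, the detuning term is at most $4R|\zeta|/I$, which vanishes for well-separated wells. A dominant boson-fermion repulsion thus leaves a large mixture nearly miscible forever.

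*Proof.* Put $Q=NM/4-\mathbf S\cdot\mathbf T$ and $\mathbf Y=(M\mathbf S-N\mathbf T)/n$, and write $Y=Y_z$. Substituting $S_z=NL_z/n+Y$ and $T_z=ML_z/n-Y$ in (12) gives, up to a constant,

$$H_1=\bar\Omega L_z-\Gamma L_z^2-AQ-aY^2+\Lambda Y,\tag{14}$$

with

$$\bar\Omega=\frac{N\Omega_B+M\Omega_F}n,\qquad \Gamma=\eta\,\frac{N^2g_B+M^2g_F+2NMg_{BF}}{n^2},$$

$$a=\eta(g_B+g_F-2g_{BF}),\qquad \Lambda=\Delta-\frac{2\eta}n\big[N(g_B-g_{BF})-M(g_F-g_{BF})\big]L_z .$$

Since $\eta\le I$, we have $a\ge-A$ and $|a|\le RA$. Since $\langle L_z^2\rangle=n/4$, we also have $\|\Lambda\Xi\|\le|\Delta|+RA\sqrt n/2$.

Let $p(t)$ be the weight of the part of $\Xi(t)$ that is odd under the exchange of one given boson $i$ with one given fermion $j$. The projector on that part is $\frac14-\mathbf s_i\cdot\mathbf s_j$, so $\langle Q\rangle=NMp$.

An operator that is odd under this exchange connects only the even and odd parts of $\Xi$. The operator $Y$ is $1/n$ times the sum of $s_i^z-s_j^z$ over all boson-fermion pairs. Each term is odd and has norm 1, while $\Lambda$ commutes with it and with the exchange. Therefore

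$$|\langle\Lambda Y\rangle|\le\frac{2NM}n\|\Lambda\Xi\|\sqrt p .$$

Next, expanding the square gives

$$Y^2\le\mathbf Y^2=\frac{NM}{n^2}\Big(2Q+\frac n2\Big)\le\frac Q2+\frac{NM}{2n}.\tag{15}$$

The operator $AQ+aY^2-\Lambda Y$ is diagonal in the basis $\xi_\alpha$, so its expectation in $\Xi(t)$ is constant. Initially $p=0$ and $\langle Y^2\rangle=NM/4n$. Thus

$$A\langle Q\rangle=a\Big(\frac{NM}{4n}-\langle Y^2\rangle\Big)+\langle\Lambda Y\rangle .$$

The first term on the right is at most $\frac A2\langle Q\rangle+|a|NM/4n$. This is immediate for $a\ge0$, and it follows from (15) for $-A\le a<0$. Dividing by $NMA/2$ gives

$$p\le\frac R{2n}+\frac{4\|\Lambda\Xi\|}{An}\sqrt p,\qquad\text{hence}\qquad \sqrt p\le\sqrt{\frac R{2n}}+\frac{2R}{\sqrt n}+\frac{4|\Delta|}{An}.$$

Replacing one boson argument of $\mathcal F$ by a fermion argument changes $\mathcal F$ by an odd operator of norm at most 1. Its expectation then changes by at most $2\sqrt p$. Making $k$ such replacements and applying Lemma 1 proves (13). ∎

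### D. Collapse and revival

Let $Z_B=\langle2s_i^x\rangle$ for a boson, and let $Z_F$ be the same expectation for a fermion. These are the population imbalances between the orbitals $(\psi_0\pm\psi_1)/\sqrt2$.

**Theorem 3.** *Suppose $R\le R_0$ and $|\Delta|\le A\sqrt n$. There is a constant $C$, depending only on $M$ and $R_0$, such that for both species and all $t\ge0$,*

$$\big|Z_{B,F}(t)-\cos^{n-1}(\Gamma t)\cos(\bar\Omega t)\big|\le C\,\frac{1+At}{\sqrt n}+O(\varepsilon+\varepsilon^2t).\tag{16}$$

The envelope has the one-axis twisting form [19]. Both species collapse together and revive at $t=\pi/\Gamma$. If $g_B/g_{BF}$ and $\eta/I$ are bounded below, the height of this revival is $1-O(N^{-1/2})-O(\varepsilon)$.

*Proof.* By Lemma 1 it suffices to treat $e^{-iH_1t}\Psi_0$. We may assume that $n$ is large, since otherwise (16) holds trivially with a large $C$.

Write $\Psi_0=\sum_lc_lD_l$, where $D_l$ is the fully symmetric state with $L_z=l$ and $c_l^2=2^{-n}\binom n{n/2+l}$. In the block $L_z=l$ we have $QD_l=0$, and $Q\ge n/2$ on the complement of $D_l$. Also $\|Y\|\le M$.

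Put $n_l=\sqrt n+|l|$, and let $\Lambda_l$ be the value of $\Lambda$ in the block. The perturbation $-aY^2+\Lambda_lY$ in (14) has norm $O(An_l)$, while the gap is $An/2$.

The vector $YD_l$ is orthogonal to $D_l$. Since $\mathbf Y$ is a vector operator, $YD_l$ has total spin $n/2-1$, on which $Q=n/2$. Its squared norm is the hypergeometric variance

$$v_l=\frac{NM\,(n^2/4-l^2)}{n^2(n-1)} .$$

For $|l|\le cn$ with a small constant $c$, second-order perturbation theory gives an eigenvector $D_l+O(n_l/n)$. Its eigenvalue is $\bar\Omega l-\Gamma l^2+\mu_l$, where

$$\mu_l=-av_l+\frac{2\Lambda_l^2v_l}{An}+O\Big(\frac{An_l^3}{n^2}\Big).$$

The second-order terms containing $a$ are included in the error, because $n_l^2\ge n$. Now $|\Lambda_{l+1}-\Lambda_l|\le RA$ and $|v_{l+1}-v_l|=O(n_l/n^2)$. Hence $|\mu_{l+1}-\mu_l|=O(An_l^3/n^2)$.

The blocks with $|l|>cn$ have exponentially small weight, and we set $\mu_l=0$ there. Since $\sum_lc_l^2n_l^2=O(n)$,

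$$e^{-iH_1t}\Psi_0=\sum_lc_l\,e^{-i(\bar\Omega l-\Gamma l^2+\mu_l)t}D_l+O(n^{-1/2})$$

uniformly in $t$. The sum on the right is fully symmetric. In that state, both imbalances equal the real part of

$$\frac2n\langle L_+\rangle=e^{i\bar\Omega t}\sum_l2^{1-n}\binom{n-1}{n/2+l}e^{-i\Gamma(2l+1)t}\,e^{i(\mu_{l+1}-\mu_l)t}.$$

The binomial average of $n_l^3$ is $O(n^{3/2})$. Dropping the last factor therefore costs $O((1+At)/\sqrt n)$. The remaining sum equals $\cos^{n-1}(\Gamma t)$. ∎

### E. Two bosons and two fermions

For $N=M=2$ we use the standard two-site model, with equal tunneling and on-site energies $U_{BB}$, $U_{FF}$ and $U_{BF}$ proportional to $\varepsilon$. Lemma 1 applies unchanged. Here $\eta=I$ and $\zeta=\Delta=0$, and (12) becomes

$$H_1=\Omega L_z+A(S_xT_x+S_yT_y)-\tfrac12U_{BB}S_z^2-\tfrac12U_{FF}T_z^2,\qquad A=U_{BF}.$$

Put $\bar U=(U_{BB}+U_{FF})/2$ and $d=(U_{BB}-U_{FF})/4$, and define

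$$\omega_0=\sqrt{\bar U^2/4+2A^2},\qquad \omega_1=\sqrt{d^2+A^2},\qquad \omega_2=\bar U/2,$$

$$\vartheta=\frac{|d|}{\omega_1}=\frac{|U_{BB}-U_{FF}|}{\sqrt{(U_{BB}-U_{FF})^2+16U_{BF}^2}} .$$

**Theorem 4.** *Up to an error $O(\varepsilon+\varepsilon^2t)$, we have $Z_{B,F}=(\mathcal E\pm\mathcal D/2)\cos\Omega t$, where*

$$\mathcal E=\cos\omega_1t\,\frac{\cos\omega_2t+3\cos\omega_0t}4+\frac A{\omega_1}\sin\omega_1t\Big[\frac{\bar U+8A}{8\omega_0}\sin\omega_0t-\frac14\sin\omega_2t\Big],$$

$$\mathcal D=-\frac d{\omega_1}\sin\omega_1t\Big[\frac12\sin\omega_2t+\frac{3\bar U}{4\omega_0}\sin\omega_0t\Big].$$

*Moreover, with the supremum taken over all times and all one- or two-particle functions $0\le\mathcal F\le1$ of the sites,*

$$\frac{\vartheta}{16}-O(\varepsilon)\le\sup\big|\langle\mathcal F\rangle_B-\langle\mathcal F\rangle_F\big|\le\sqrt2\,\vartheta+O(\varepsilon).\tag{17}$$

*Proof.* Use the basis $|S_z,T_z\rangle$, and set

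$$e_\pm=\frac{|1,0\rangle\pm|0,1\rangle}{\sqrt2},\qquad e_0=\frac{|1,-1\rangle+|-1,1\rangle}{\sqrt2}.$$

Let $\phi_l(t)$ be the component with $L_z=l$, evolved under $H_1-\Omega L_z$. Then $\phi_2=\frac14e^{2i\omega_2t}|1,1\rangle$.

On $(e_+,e_-)$ and on $(e_0,|0,0\rangle)$, the Hamiltonian equals $-\omega_2$ plus, respectively,

$$\begin{pmatrix}A&-d\\-d&-A\end{pmatrix},\qquad \begin{pmatrix}-\omega_2&\sqrt2A\\ \sqrt2A&\omega_2\end{pmatrix}.$$

These matrices square to $\omega_1^2$ and $\omega_0^2$. The initial vectors are $(\frac12,0)$ and $(\frac{\sqrt2}4,\frac12)$. The components $\phi_{-l}$ follow by the reflection $S_z,T_z\to-S_z,-T_z$. Consequently,

$$Z_B\pm Z_F=2\cos\Omega t\;\operatorname{Re}\big[\langle\phi_2,(S_+\pm T_+)\phi_1\rangle+\langle\phi_1,(S_+\pm T_+)\phi_0\rangle\big].$$

Inserting $(S_+\pm T_+)e_\pm=\pm2|1,1\rangle$ and $(S_-\pm T_-)e_\pm=2|0,0\rangle\pm\sqrt2\,e_0$ gives $\mathcal E$ and $\mathcal D$.

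For the upper bound, consider the exchange of the two species. The part of $\Xi(t)$ that is odd under it lies in the blocks $l=\pm1$. In each of these blocks its norm is at most $\vartheta/2$, whatever the phases in Lemma 1. An odd operator of norm at most 1 therefore has expectation at most $\sqrt2\,\vartheta$.

For the lower bound we may assume $d\ne0$. The frequency $\omega_1+\omega_2$ differs from $|\omega_1-\omega_2|$ and $|\omega_1\pm\omega_0|$, because $\omega_2<\omega_0<\omega_2+2\omega_1$. The time average of $\mathcal D\cos((\omega_1+\omega_2)t)$ thus has modulus $\vartheta/8$. Hence $|\mathcal D|\ge\vartheta/8$ at some time proportional to $1/\varepsilon$. Shifting this time by at most $\pi/\Omega$ makes $|\cos\Omega t|=1$ and changes $\mathcal D$ by $O(\varepsilon)$. Finally, the one-particle right-well probabilities differ by $|Z_B-Z_F|/2$. ∎

The worst mismatch is thus fixed, up to constant factors, by $\vartheta$, which decreases as $U_{BF}$ increases. The envelope is built from three generally incommensurate frequencies. It is then not periodic, but it returns arbitrarily close to 1 whenever the three phases return close to zero. Over a finite window, this can look like the loss of revivals reported in Ref. [10].

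## IV. SUMMARY AND CONCLUSION

We have determined when the probability densities of a one-dimensional Bose-Fermi mixture, released from a common real orbital, overlap in time. Criterion (2) is necessary and sufficient for the full dynamics at any coupling strength. For two bosons and two fermions it requires equal masses and $g_B=g_F$, and it places no restriction on $g_{BF}$. The inequality $U_{BB}\ge U_{BF}$ is therefore neither necessary nor sufficient for exact overlap.

For weak interactions, the boson-fermion repulsion acts as an exchange coupling that locks the two species together. Approximate miscibility holds at all times in large mixtures with small detuning. In the four-particle two-site model it holds when $U_{BF}\gg|U_{BB}-U_{FF}|$. A few fermions do not destroy the revival of many bosons, and they take part in it.

Theorems 2–4 take the weak-coupling limit at fixed particle number, and we have not estimated how its range of validity depends on $n$. All our results concern the dynamics of a jointly prepared mixture. They do not address phase separation in the ground state.
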